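\documentclass[USenglish,cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb,shuffle}
\nolinenumbers
\hideLIPIcs

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cflp}{\textup{CFL}\ensuremath{'}}
\newcommand{\dcflp}{\textup{DCFL}\ensuremath{'}}
\newcommand{\hard}{\mathsf{hard}}
\newcommand{\cross}{\mathsf{cross}}
\newcommand{\op}[1]{{\langle_{#1}}}
\newcommand{\cl}[1]{{\rangle_{#1}}}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{\textsf{#1}} }

\title{A Trichotomy for Shuffles of Context-Free Languages along Regular Trajectories}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Trichotomy for Shuffles of Context-Free Languages}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Grammars and context-free languages}
\keywords{Shuffle, trajectory, literal shuffle, context-free language}

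\begin{document}
\maketitle

\begin{abstract}
When a scheduler interleaves two recursive processes, one stack may or may not suffice to describe the result. In terms of languages, the question is whether the shuffle of two context-free languages (CFLs) along a regular trajectory is context-free. Barloy, Cadilhac, and Ockerlund (ICALP 2026) determined the trajectories for which this fails on every pair of nonregular \emph{deterministic} CFLs, and left the general case open.

This paper settles the general case. A regular trajectory shuffles every two nonregular CFLs into a nonCFL exactly when, whatever the residues of the two lengths, it lets one process run alone twice, in alternation with two phases in which the other advances. Deciding this is coNP-complete. In particular, there are two nonregular CFLs over disjoint alphabets whose literal shuffle is context-free, which answers a question asked by B\'erard in 1987.

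The main ingredient is a nonregular CFL consisting of the words that deviate from a self-similar bracket structure. A deviation can be verified with very sparse use of the stack, and a long factor without deviations is rigid enough to stand in for additional counters.
\end{abstract}

\section{Introduction}

A recursive process with finite data is naturally described by a context-free language, and the concurrent execution of two processes by the shuffle of their languages. Each process needs its own stack, and in general the two stacks cannot be merged: the shuffle of two CFLs can even be NP-complete~\cite{ORR}. Whether they can be merged in a given situation depends both on the processes and on the interleavings that the scheduler permits.

\runin{Constrained shuffles.}
Mateescu, Rozenberg, and Salomaa~\cite{MRS} describe a scheduler by a \emph{trajectory}, a language over $\{s,t\}$ in which $s$ is a step of the first process and $t$ a step of the second. Thus $s^*t^*$ gives concatenation and $(s+t)^*$ the full shuffle. B\'erard's \emph{literal shuffle}~\cite{Berard} corresponds to $(s^*+t^*)(st)^*(s^*+t^*)$: the processes may start at different times, but they alternate strictly while both are running. As usual, the two alphabets are disjoint.

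\runin{Shuffles of nonregular languages.}
Shuffling a CFL with a regular language along a regular trajectory gives a CFL~\cite{MRS}, so the case of interest is that of two nonregular languages. Latteux~\cite{Latteux} proved that their full shuffle is never context-free. B\'erard~\cite{Berard} found two nonregular CFLs whose shuffle along $(st)^*(s^*+t^*)$ is context-free, and asked whether the same can happen for the literal shuffle.

Barloy, Cadilhac, and Ockerlund~\cite{BCO} recently studied all regular trajectories. They call a trajectory \emph{safe} if it always shuffles two nonregular CFLs into a CFL, \emph{hostile} if it never does, and \emph{mixed} otherwise. They characterize safety, and they characterize hostility when both languages are deterministic. For arbitrary CFLs, they prove that the trajectories containing $s^*t^*s^*t^*$ or $(st)^*t^*(st)^*t^*$ are hostile. They single out the classification for arbitrary CFLs as their main open problem, and report that B\'erard's question is still open.

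\runin{Contributions.}
This paper solves both problems.
\begin{enumerate}
\item \Cref{sec:lemmas} states two complementary lemmas. The Crossing Lemma isolates a pattern of four loops that rules out context-freeness. The Weaving Lemma provides nonregular CFLs whose shuffle is context-free along any trajectory that avoids the pattern. The first is proved in \Cref{sec:crossing}. The second, which is the main technical result, is proved in \Cref{sec:errors,sec:weaving}.
\item \Cref{sec:class} deduces the classification of all regular trajectories into safe, mixed, and hostile ones for arbitrary CFLs (\Cref{thm:main}). It also shows that hostility is coNP-complete.
\end{enumerate}
B\'erard's question has a positive answer (\Cref{cor:berard}). Nondeterminism is essential here, since the literal shuffle is hostile to deterministic CFLs~\cite{BCO}.

\runin{Related techniques.}
Couplings and antigrids are taken from~\cite{BCO}, and the Crossing Lemma extends the crossing argument given there. Defining a CFL by the presence of an error is a classical idea, seen in the Goldstine language used by B\'erard and in Berstel's work on iterated morphisms~\cite{Berstel}. The decompositions of multi-stack runs used below are a simple case of those behind split-width and treewidth~\cite{CGN,ABSSZ}; see also~\cite{Silva} for merging two stacks under a bound on their crossings. The nested-interval argument of \Cref{lem:zoom} is in the spirit of Schmidt's games~\cite{Schmidt}, and the hardness reduction adapts one of Stockmeyer and Meyer~\cite{SM}.

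\section{Preliminaries}

We assume familiarity with automata, grammars, and the usual closure properties of CFLs~\cite{HU}.

\runin{Words.}
The \emph{cuts} of a word $w$ are the integers $0,\dots,|w|$, where cut $x$ lies just after the $x$-th letter. An \emph{interval} $I=[x,y]$ is a set of consecutive cuts. Its length is $|I|=y-x$, and its letters are those between $x$ and $y$. A \emph{decomposition} of $I$ is obtained by splitting $I$ in two at an interior cut, and continuing recursively until all parts have length at most one. It consists of all the intervals that occur in this process.

\runin{Shuffles.}
Let $\Sigma_1,\Sigma_2$ be disjoint alphabets. The \emph{tracks} of a word over $\Sigma_1\cup\Sigma_2$ are its projections on $\Sigma_1$ and $\Sigma_2$. Its \emph{schedule} is obtained by writing $s$ for each letter of $\Sigma_1$ and $t$ for each letter of $\Sigma_2$. The \emph{span} of a factor of a track is the smallest interval containing its letters. A \emph{trajectory} is a regular language $T\subseteq\{s,t\}^*$, and $L_1\shuffle_T L_2$ is the set of words with tracks in $L_1$ and $L_2$ and schedule in $T$.

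Write \cflp{} and \dcflp{} for the nonregular CFLs and the nonregular deterministic CFLs. For a class $\mathcal C$, a trajectory $T$ is \emph{$\mathcal C$-safe} if $L_1\shuffle_T L_2$ is a CFL for all $L_1,L_2\in\mathcal C$. It is \emph{$\mathcal C$-hostile} if this holds for no such pair, and \emph{$\mathcal C$-mixed} otherwise.

\runin{PDA and couplings.}
Each transition of our pushdown automata (PDA) reads one letter and performs a sequence of push and pop \emph{instructions}. Acceptance is by final state and empty stack, so the instructions of an accepting run form a well-nested word. A push and its matching pop form a \emph{coupling}.

\runin{Arcs and depth.}
An \emph{arc} joins two letters of a word, its \emph{endpoints}, and \emph{covers} the cuts between them. We view couplings as arcs. An arc \emph{leaves} an interval if exactly one of its endpoints is a letter of that interval. Given a family of arcs, the \emph{depth} of a cut $x$ in an interval $I\ni x$ is the number of arcs that cover $x$ but not all of $I$. Shrinking $I$ or discarding arcs cannot increase the depth. The number of arcs leaving $I$ is the sum of the depths of its two ends.

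\section{The Crossing Lemma and the Weaving Lemma}\label{sec:lemmas}

We start with the obstruction to context-freeness.

\begin{definition}[Alternation]
Four words $z_1,z_2,z_3,z_4\in\{s,t\}^+$ \emph{alternate} if, for some letter $e\in\{s,t\}$, either $z_1,z_3\in e^+$ and $z_2,z_4\notin e^+$, or $z_2,z_4\in e^+$ and $z_1,z_3\notin e^+$.
\end{definition}

\begin{lemma}[Crossing Lemma]\label{lem:crossing}
Let $T\supseteq u_0z_1^*u_1z_2^*u_2z_3^*u_3z_4^*u_4$, where $z_1,\dots,z_4$ alternate and have length at most $n$. Put $p=(n!)^2$ and $u=u_0\cdots u_4$. Let $L_1$ and $L_2$ be nonregular languages whose words have lengths congruent modulo $p$ to $|u|_s$ and $|u|_t$, respectively. Then $L_1\shuffle_T L_2$ is not a CFL.
\end{lemma}

Next come the schedules that avoid the obstruction.

\begin{definition}
Fix $\kappa\ge2$. Let $H$ be the set of schedules with fewer than $\kappa$ letters $t$, let $V$ be the set of those with fewer than $\kappa$ letters $s$, and let $D$ be the set of those with no factor $s^\kappa$ or $t^\kappa$. Put
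\[T_\kappa=HDVDH\ \cup\ VDHDV\ \cup\ DHDVD\ \cup\ DVDHD.\]
A word with schedule in $T_\kappa$ thus factors into five possibly empty \emph{pieces}, called \emph{horizontal}, \emph{vertical}, or \emph{diagonal} according to their type $H$, $V$, or $D$.
\end{definition}

\begin{lemma}[Weaving Lemma]\label{lem:weaving}
For every $\kappa\ge2$ there is a CFL $L$ with the following properties.
\begin{enumerate}
\item For all $i\ge0$ and $p\ge1$, the language $\{w\in L\mid |w|\in i+p\bbN\}$ is nonregular.
\item If $L'$ is a copy of $L$ over a disjoint alphabet, then $L\shuffle_{T_\kappa}L'$ is a CFL.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:berard}
There are two nonregular CFLs over disjoint alphabets whose literal shuffle is context-free.
\end{corollary}
\begin{proof}
The trajectory $(s^*+t^*)(st)^*(s^*+t^*)$ is contained in $T_2$. Intersect $L\shuffle_{T_2}L'$ with the regular set of words that have such a schedule.
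\end{proof}

\begin{remark}
Here is the plan for the Weaving Lemma. The words of $L$ are those that contain an error with respect to a self-similar family of bracket words. An error can be verified with sparse couplings. As a result, while both tracks advance, every interval has a cut at which both stacks are nearly at their lowest, and a grammar can split the word there. The pauses allowed by $T_\kappa$ obstruct only logarithmically many couplings. These are checked by counting them against the brackets of a long error-free factor. Such a check is sound for an indirect reason: if that factor does not have the expected shape, then its track contains an error anyway.
\end{remark}

\section{Proof of the Crossing Lemma}\label{sec:crossing}

\subsection{Definitions: replaceable intervals}

Let $L$ be a language and $\mathcal Y$ a finite set of languages. In a word $uvz\in L$, the interval occupied by $v$ is \emph{replaceable} if $v\in Y$ and $uYz\subseteq L$ for some $Y\in\mathcal Y$. The next lemma plays the role of the Coupling Lemma of~\cite{BCO}. It also lets us prescribe the position of the cut.

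\begin{lemma}\label{lem:quot}
Let $L$ be nonregular and $h\ge0$. For all but finitely many $r$, there is a word $xy\in L$ with $|x|\ge h$ and $|y|=r$ in which no replaceable interval starts in $[0,h]$ and ends in $[|x|,|x|+h]$.
\end{lemma}
\begin{proof}
Suppose that the conclusion fails for $r$, and let $|y|=r$. For each $x\in Ly^{-1}$ with $|x|\ge h$, there are $Y\in\mathcal Y$, a word $u$, and a factorization $y=y'z$ such that $|u|,|y'|\le h$, $xy'\in uY$, and $uYz\subseteq L$. Then $x\in(uY)y'^{-1}\subseteq Ly^{-1}$. So $Ly^{-1}$ is a union of sets $(uY)y'^{-1}$ with $|u|,|y'|\le h$ and of words shorter than $h$. There are finitely many such unions, and they do not depend on $r$.

Put $\mathcal Q_r=\{Ly^{-1}\mid |y|=r\}$. If the conclusion fails for infinitely many $r$, then $\mathcal Q_r=\mathcal Q_{r'}$ for some $r<r'$. Since $\mathcal Q_r$ determines $\mathcal Q_{r+1}$, the language $L$ has finitely many right quotients and is regular.
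\end{proof}

\subsection{Proof of the Crossing Lemma}

Up to reversal and exchange of the tracks, $z_2,z_4\in t^+$ and $z_1,z_3$ contain $s$. Put $k=n!$. After replacing each $z_i$ by a power, we may assume that $z_2=z_4=t^k$, and that each of $z_1,z_3$ has exactly $p$ letters $s$ and a multiple of $k$ letters $t$.

Suppose that the nonempty words of $L_1\shuffle_TL_2$ have a grammar in Chomsky normal form. Define replaceability in $L_i$ using the projections on $\Sigma_i$ of the languages of the nonterminals. Every node of a derivation tree then projects to a replaceable interval on each track. We build a word whose schedule is
\[
\underbrace{u_0z_1^{\alpha_1}u_1}_{I_1}\ \underbrace{t^{k\alpha_2}}_{I_2}\ \underbrace{u_2z_3^{\alpha_3}u_3}_{I_3}\ \underbrace{t^{k\alpha_4}u_4}_{I_4}.
\]

Apply the mirror image of \Cref{lem:quot} to $L_1$, with $h_1=|u|+2$. For large $\alpha_1$ we obtain $x_1y_1\in L_1$ with $|x_1|=|u_0z_1^{\alpha_1}u_1|_s$ and $|y_1|\ge h_1$, in which no replaceable interval goes from the cut $|x_1|$ to within $h_1$ letters of the end. The congruence on lengths provides $\alpha_3\ge0$ with $|y_1|=|u_2z_3^{\alpha_3}u_3u_4|_s$. Note that $|I_3|\ge2$.

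Now apply \Cref{lem:quot} to $L_2$, with $h_2=|I_1|+|I_3|$. For large $\alpha_4$ we obtain $x_2y_2\in L_2$ with $|x_2|\ge h_2$ and $|y_2|=|u_2z_3^{\alpha_3}u_3t^{k\alpha_4}u_4|_t$, in which no replaceable interval starts in $[0,h_2]$ and ends in $[|x_2|,|x_2|+h_2]$. The congruence provides $\alpha_2\ge0$ with $|x_2|=|u_0z_1^{\alpha_1}u_1t^{k\alpha_2}|_t$.

Shuffle $x_1y_1$ and $x_2y_2$ along this schedule, and take a derivation tree. Choose a lowest node whose interval starts in $I_1$ and ends in $I_4$. It is not a leaf, and by minimality it splits at a cut of $I_2$ or $I_3$. In the first case, its right child goes from $I_2$ to $I_4$, contrary to the choice of $x_1y_1$. In the second, its left child goes from $I_1$ to $I_3$, contrary to the choice of $x_2y_2$.\qed

\section{A Language of Errors}\label{sec:errors}

This section defines the language of the Weaving Lemma, in terms of a parameter $\mu\ge8$. The proofs of \Cref{lem:rows,lem:clean,lem:pda} are in \Cref{app:errors}.

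\subsection{Definitions: trees and errors}

The alphabet consists of brackets $\op a$ and $\cl a$ with \emph{labels} $a\in\{0,\dots,\mu\}$. The \emph{tree} of \emph{level} $n$ and label $a$ is the word $B_n^a=\op a\,U_n\,\cl a$, where
\begin{gather*}
U_0=\eps,\qquad U_{n+1}=R_{n+1}\,G_n\,\bar R_{n+1},\\
R_n=B_0^0B_1^0\cdots B_{n-1}^0,\qquad G_n=B_n^1B_n^2\cdots B_n^{\mu-1},\qquad \bar R_n=B_{n-1}^\mu\cdots B_1^\mu B_0^\mu.
\end{gather*}
In this paper, ``tree'' always means one of these words, except in ``derivation tree.'' We call $G_n$ a \emph{row} of level $n$. A bracket of a tree has the level of the subtree that it opens or closes. The length $\ell_n=|B_n^a|$ is even. From $\ell_{n+1}=(\mu+1)\ell_n+2+2|R_n|$ and $2+2|R_n|\le\ell_n$ we get
\[(\mu+1)\ell_n\le\ell_{n+1}\le(\mu+2)\ell_n.\]

\begin{lemma}\label{lem:rows}
A tree of level greater than $j$ consists of rows $G_j$ with \emph{separators} before, between, and after them. Each separator has at most $6\ell_j$ letters and at most $12$ brackets of level at least $j$. A factor of length at most $\ell_{j+1}$ meets at most three rows and two separators.
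\end{lemma}

A pair of labels $(a,b)$ is a \emph{step} if $b=a+1$ or $a=b\in\{0,\mu\}$. Its \emph{gain} $\gamma(a,b)$ is $1$ for $(0,0)$, is $-1$ for $(\mu,\mu)$, and is $0$ otherwise. Consecutive children $B_m^aB_n^b$ of a tree obey the \emph{sibling rule}: $(a,b)$ is a step and $n=m+\gamma(a,b)$.

\begin{definition}[Errors]
An \emph{error} is a word of one of the following forms.
\begin{description}
\item[(E1)] A word of length at most $3$ that is not a factor of any tree.
\item[(E2)] A word $\op a\,U_n\,\cl b$ with $a\ne b$.
\item[(E3)] A word $x\,\bar R_m\,\cl a\op b\,R_n\,y$, where $(a,b)$ is a step, $m,n\ge0$, $n=m+\gamma(a,b)$, and $x,y$ are letters such that exactly one of $x=\cl\mu$ and $y=\op0$ holds.
\end{description}
Let $L$ be the set of words that have an error as a factor. The other words are \emph{clean}.
\end{definition}

\subsection{Clean words}

For a set $S$ of labels, a word is \emph{$S$-balanced} if it becomes a Dyck word when the brackets with labels outside $S$ are erased and the remaining labels are forgotten.

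\begin{lemma}\label{lem:clean}
\begin{enumerate}
\item Trees are clean.
\item Adjacent trees in a clean word obey the sibling rule.
\item If $\op a\,v\,\cl b$ is clean, $a,b\in S$, and $v$ is $S$-balanced, then $\op a\,v\,\cl b$ is a tree.
\item A clean word containing no tree of level greater than $n$ has length at most $(2n+9)\ell_{n+1}$.
\end{enumerate}
\end{lemma}

Item~3 says that a tree can be recognized by following a single label, provided there is no error. Item~4 implies that, for fixed $\mu$ and large $k$, a clean word of length $k$ contains a tree of length $\Omega(\sqrt k)$.

\begin{corollary}\label{cor:nonreg}
For all $i\ge0$ and $p\ge1$, the language $\{w\in L\mid|w|\in i+p\bbN\}$ is nonregular.
\end{corollary}
\begin{proof}
Otherwise the clean words with lengths in $i+p\bbN$ form a regular language. It is infinite, since factors of trees are clean. By pumping, all powers of some nonempty word $y$ are clean, so one of them contains a tree longer than $y$. The prefix and the suffix of length $|y|$ of this tree are both conjugates of $y$. But the prefix has more opening than closing brackets, and the suffix has fewer.
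\end{proof}

\subsection{Sparse couplings}

\begin{definition}
A family of arcs, each assigned a \emph{level} in $\bbN$, is \emph{sparse} if the following hold for all $j$.
\begin{description}
\item[(S1)] An arc of level $j$ extends over at most $3\ell_j$ letters.
\item[(S2)] Any $\ell_{j+1}$ consecutive letters carry at most $120$ endpoints of arcs of level at least $j$.
\end{description}
\end{definition}

The constant $120$ does not depend on $\mu$. By \Cref{lem:rows}, the pairs of matching brackets with a given label in a tree form a sparse family. Moreover, (S1) and (S2) show that a cut is covered by at most $120$ arcs of each level. Applying (S2) with the least $j$ such that $\ell_{j+1}\ge2k$ then gives:
\begin{description}
\item[(S3)] A cut is covered by $O(\log(k+2))$ arcs that have an endpoint within $k$ letters of it.
\end{description}

\begin{lemma}\label{lem:pda}
The language $L$ is recognized by a PDA $M$ with the following properties. Each transition performs at most two instructions, and no transition both pushes and pops. The stack content is always in $X^*(\eps+Z)Y^*$, where $X,Y,Z$ are the stack symbols. Every word of $L$ has an accepting run whose couplings form a sparse family.
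\end{lemma}

Since no transition both pushes and pops, the couplings that cover all of an interval are as many as the minimum stack height on that interval. A cut of minimum height therefore has depth $0$.

\section{Proof of the Weaving Lemma}\label{sec:weaving}

Fix $\kappa$, and put
\[N=432,\qquad\beta=6\kappa,\qquad\mu=2000\beta^N+1.\]
Let $L$ be the language of \Cref{sec:errors}. By \Cref{cor:nonreg,lem:pda}, only the second assertion of the lemma remains to be proved. We identify $L'$ with $L$ when speaking of a single track. From now on, implicit constants depend only on $\kappa$.

\subsection{Shallow cuts and how to find them}

We first record that shallow cuts give decompositions. Norms are maximum norms. The \emph{box} of a vector-valued function on an interval is the product of the real intervals between the minima and maxima of its coordinates.

\begin{lemma}[Splitting]\label{lem:split}
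Consider a family of arcs with at most $C$ endpoints per letter. Let $g$ map the cuts of an interval $I$ to integer vectors, changing by at most $1$ at each letter. Assume that for every interval $I'\subseteq I$ and every $z$ in the box of $g$ on $I'$, some cut $x$ has depth at most $C$ in $I'$ and satisfies $\|g(x)-z\|\le C$.

Let $C'\ge3C+2$. Call an interval \emph{good} if its ends have depth at most $C'$ in it and their $g$-values differ by at most $C'$. If $I$ is good, it has a decomposition into good intervals.
\end{lemma}
\begin{proof}
Let $[x,y]\subseteq I$ be good and of length at least $2$. Apply the assumption to $I'=[x+1,y-1]$ and $z=(g(x+1)+g(y-1))/2$. The resulting cut has depth at most $3C$ in $[x,y]$. Its $g$-value is within $C'/2+C+1\le C'$ of both $g(x)$ and $g(y)$. Splitting there gives two good intervals, and we conclude by induction.
\end{proof}

When no function $g$ is mentioned, we use this lemma with $g$ constant.

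For $0\le\rho<N$, divide each row $G_i$ into consecutive \emph{groups} of $2\beta^\rho$ trees. The first, third, fifth, \dots\ groups are the \emph{$\rho$-blocks} of level $i$. We view a block as an arc from its first letter to its last. Each index $\rho$ is assigned to one of the tracks, with $N/2$ indices for each.

A \emph{zone} is an interval in a diagonal piece together with, on each track, a tree that contains all the letters of that track in the interval. In a zone, ``$\rho$-block'' refers to the tree on the track of $\rho$.

For the next two statements, fix at most four families of arcs, each of which lies on one track and is sparse as a family on that track. Recall that in a diagonal piece any $\kappa$ consecutive letters include a letter of each track.

\begin{lemma}[Zooming]\label{lem:zoom}
Let $I$ be an interval in a diagonal piece with $|I|\ge\ell_{i+1}/2$. Then $I$ contains an interval $I'$ with $|I'|\ge\ell_i$, no cut of which is covered by an arc of level $i$ from the four families.

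If $I$ lies in a zone, we may also prescribe, independently for each $\rho$, that all cuts of $I'$ are covered by a $\rho$-block of level $i$, or that none is.
\end{lemma}
\begin{proof}
Assume $|I|=\ell_{i+1}/2$, so that $|I|\ge1000\beta^N\ell_i$. By (S1), an arc of level $i$ covers at most $4\kappa\ell_i$ cuts of $I$. If it covers any, it therefore has an endpoint in $I$, and by (S2) there are at most $480$ such arcs. Remove the cuts that they cover.

In a zone, both trees have level greater than $i$, because $I$ has more than $\ell_i$ letters of each track. By \Cref{lem:rows}, $I$ meets at most two separators for level $i$ on each track. Remove their spans as well.

We have removed at most $484$ intervals, each with at most $7\kappa\ell_i$ cuts. What remains contains an interval of length at least $\beta^N\ell_i$. This proves the first assertion. In a zone, the letters of each track in this interval lie in a single row $G_i$.

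Now treat $\rho=N-1,\dots,0$ in turn, starting each time with an interval of length at least $\beta^{\rho+1}\ell_i$. This interval has at least $6\beta^\rho\ell_i$ letters of the track of $\rho$. So it contains two consecutive complete groups of $2\beta^\rho$ trees, exactly one of which is a $\rho$-block. Choose the group that meets the prescription, and keep the cuts strictly inside its span. They form an interval of length at least $2\beta^\rho\ell_i-2\ge\beta^\rho\ell_i$.
\end{proof}

\begin{corollary}\label{cor:box}
Every interval $I$ in a diagonal piece has a cut $x$ of depth $O(1)$ in $I$ for the four families. Suppose that $I$ lies in a zone, and let $g_\rho(x)$ be the number of $\rho$-blocks covering $x$. Then we may impose either one of the following additional requirements.
\begin{enumerate}
\item The cut $x$ also has depth $O(1)$ in $I$ for the family of all blocks.
\item For a given $z$ in the box of $g=(g_\rho)_\rho$ on $I$, we have $\|g(x)-z\|=O(1)$.
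\end{enumerate}
\end{corollary}
\begin{proof}
Let $j$ be least with $|I|\le\ell_{j+1}$. Apply \Cref{lem:zoom} at levels $j-1,\dots,0$ in turn, and take a cut $x$ in the last interval. No arc of level less than $j$ covers $x$, so its depth is at most $480$ by (S2).

In a zone, every cut is covered by between $0$ and $j$ of the $\rho$-blocks of level less than $j$. For $x$, we can prescribe this number freely for each $\rho$. The $\rho$-blocks of level at least $j$ contribute at most $25$ to the depth in $I$, and at most $25$ to the variation of $g_\rho$ on $I$. Indeed, at most one of level $j$ covers any given cut, and those of higher level have at most $24$ endpoints in $I$ by \Cref{lem:rows}. Prescribing $0$ for all $\rho$ gives item~1. Prescribing suitable values in $\{0,\dots,j\}$ gives item~2.
\end{proof}

\subsection{Definitions: annotations and thin words}

An \emph{annotation} of a word over $\Sigma_1\cup\Sigma_2$ supplies the following data for each track.
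\begin{itemize}
\item A sequence of transitions of $M$ that reads the track and leads from the initial state to a final state. Its instructions need not be well nested.
\item A \emph{template}, which is a well-nested word of instructions of $M$ with at most $108$ matching pairs.
\item A set of instructions of the transition sequence, called \emph{tokens}, which is empty or has at least two elements. The tokens are mapped in nondecreasing order to positions of the template that carry the same instruction.
\item Optionally, a factor $\op a\,v\,\cl a$ of the track, called its \emph{ledger}.
\end{itemize}
These data can be written on the letters using a finite alphabet, and the correctly annotated words form a regular language.

Annotated letters act on two stacks and $108$ integer counters for each track. Below, $W\ge1$ is an integer to be fixed later.
\begin{itemize}
\item The \emph{main stack} receives the instructions that are not tokens. The first token is replaced by a push of a new symbol $\bot$, and the last token by a pop of $\bot$. Every other token is replaced by a pop of $\bot$ followed by a push of $\bot$.
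\item On the \emph{ledger stack}, each $\op a$ in $v$ pushes a fixed symbol and each $\cl a$ in $v$ pops it.
\item A token mapped to the push of the $k$-th pair of the template adds $1$ to the $k$-th counter. A token mapped to the pop of that pair subtracts $1$.
\item Each counter has two indices $\rho^+,\rho^-$ of its own, both assigned to its track. This uses all $N=4\cdot108$ indices. Each letter of $v$ adds $W(\omega_{\rho^+}-\omega_{\rho^-})$ to the counter. Here, for $0<b<\mu$, the weight $\omega_\rho$ is $1$ on $\op b$ if $b\equiv1\pmod{4\beta^\rho}$, and is $-1$ on $\cl b$ if $b\equiv2\beta^\rho\pmod{4\beta^\rho}$. It is $0$ on all other letters.
\end{itemize}
In a word $U_n$, the weight $\omega_\rho$ marks exactly the first and last letters of the $\rho$-blocks. In particular, its sum over $U_n$ is zero.

The \emph{effect} of an annotated word consists of its counter increments and of its four instruction words, in which a push immediately followed by a pop of the same symbol is cancelled for as long as possible. The effect of a concatenation is determined by the effects of its factors. The \emph{size} of an effect is the total length of the four words plus the absolute values of the increments. An interval is \emph{$K$-thin} if it has a decomposition in which all effects have size at most $K$.

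Let $\mathcal L_{K,W}$ be the set of words having an annotation that is $K$-thin and has effect of size zero.

\begin{lemma}\label{lem:sound}
The language $\mathcal L_{K,W}$ is a CFL, and both tracks of each of its words belong to $L$.
\end{lemma}
\begin{proof}
Take one nonterminal for each effect of size at most $K$, with binary rules that compose effects and with rules for single letters and the empty word. This grammar generates the $K$-thin words of a given effect. Intersecting with the regular set of correct annotations and erasing the annotations gives $\mathcal L_{K,W}$.

Now consider an annotation whose effect has size zero, and suppose that some track is clean. If it has a ledger $\op a\,v\,\cl a$, then $v$ is $\{a\}$-balanced. By \Cref{lem:clean}, $v=U_n$ for some $n$, so the ledger contributes zero to each counter. Hence, for each pair of the template, equally many tokens are mapped to its push and to its pop. It follows that the tokens form a well-nested word.

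The main stack is also well nested. Because of the symbols $\bot$, the instructions between consecutive tokens form a well-nested word. So do the instructions before the first token followed by those after the last. The whole instruction sequence of the track is therefore well nested, and $M$ accepts the track. This contradicts its being clean.
\end{proof}

\subsection{Constructing thin annotations}

Call a word of $L\shuffle_{T_\kappa}L'$ \emph{reduced} if it has a factorization into five pieces such that no error which is a proper factor of a track lies within one diagonal piece.

\begin{lemma}\label{lem:complete}
There are $K$ and $W$ such that $\mathcal L_{K,W}$ contains every reduced word.
\end{lemma}
\begin{proof}
Let $w$ be reduced. By symmetry, its pieces have types $HDVDH$ or $DHDVD$. Let $d-2$ be the length of a longest diagonal piece. On each track, fix an accepting run of $M$ with sparse couplings. We say \emph{thin} for $O(1)$-thin. We use a threshold $d_0$ that will be fixed, together with $W$, in Step~4. The constants in Steps~1--3 depend on neither of them.

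\runin{Step 1: a long zone.}
Suppose $d\ge d_0$. Track~1 has $\Omega(d)$ letters in the longest diagonal piece. Since $w$ is reduced, all but the first of them form a clean word. By \Cref{lem:clean}, this word contains a tree of length $\Omega(d^{1/2})$. The same argument, applied to track~2 within the span of this tree, gives a tree of length $\Omega(d^{1/4})$. The span of the second tree is a zone $\mathcal Z$ of length $\Omega(d^{1/4})$.

\runin{Step 2: tokens.}
We first define an \emph{inner interval} $I_0$. For type $DHDVD$, it is the whole word. For type $HDVDH$, let $[b,b']$ consist of the three middle pieces, and let $h$ be the minimum stack height of track~1 on it. Then $I_0$ goes from the last cut $\le b$ of height at most $h$ to the first cut $\ge b'$ of height at most $h$. The height is at least $h-1$ throughout $I_0$, so at most two couplings of track~1 leave $I_0$. Track~2 has fewer than $2\kappa$ letters outside $I_0$.

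The \emph{breakpoints} are the two ends of $I_0$, the four boundaries between pieces, and, if $d\ge d_0$, the two ends of $\mathcal Z$. A coupling is \emph{local} if it covers no breakpoint, \emph{outer} if it covers all of them, and \emph{exported} otherwise. The tokens are the instructions of the exported couplings. By the previous paragraph, only $O(1)$ tokens lie outside $I_0$.

There are $O(\log d)$ tokens. Consider first track~2, in either type. It has $O(d)$ letters outside the vertical piece, and no breakpoint is interior to that piece. A coupling that covers a breakpoint thus has an endpoint within $O(d)$ letters of it, counted on the track, and (S3) applies. The same argument works for track~1 in type $DHDVD$. In type $HDVDH$, track~1 has $O(d)$ letters in $[b,b']$. By (S3), its height at every breakpoint is at most $h+O(\log d)$, while at least $h-1$ of its couplings are outer.

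Sort the exported couplings of a track by their stack symbol and by the set of breakpoints that they cover. There are at most $3\cdot36=108$ classes. The couplings that cover the same breakpoints form a nested chain. No other token lies between their pushes or between their pops. Along this chain the symbols read $X^*(\eps+Z)Y^*$. So the pushes of each class are consecutive among the tokens, as are its pops. Contracting each class to one pair gives a template.

Finally, a non-exported coupling that encloses a token covers a breakpoint. It is then outer, and encloses all the tokens of its track. Hence the main stacks are well nested. The effect of an interval on a main stack consists of the instructions of the non-exported couplings that leave it, and at most two instructions on $\bot$.

\runin{Step 3: chunks.}
For the couplings of the two runs, every interval within one piece has a cut of depth at most some $C=O(1)$. In a diagonal piece this is \Cref{cor:box}. In a horizontal or vertical piece, one track has fewer than $\kappa$ letters, and we take a cut of minimum height for the other.

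Let $[b_1,b_2]$ join consecutive breakpoints, and choose a cut $c_0$ of depth at most $C$ in it. As long as $c_k>b_1$, let $c_{k+1}$ be the leftmost cut of depth at most $C$ in $F_k=[b_1,c_k-1]$. Both ends of $[c_{k+1},c_k]$ have depth at most $C+2$ in it. Each $c_k$ is covered by at most $C$ local couplings, since these do not cover $b_1$.

If $c_{k+1}>b_1$, then some coupling covers all of $F_{k+1}$ but not all of $F_k$. Otherwise depths in the two intervals would agree, and $c_{k+2}$ would contradict the choice of $c_{k+1}$ as leftmost. This coupling covers $b_1$ but not $b_2$, so it is exported, and different values of $k$ give different couplings. The process therefore stops after $O(\log d)$ steps.

Proceed symmetrically to the right of $c_0$, and do the same between all consecutive breakpoints. We obtain cuts $y_0<\dots<y_m$ with $I_0=[y_0,y_m]$ and $m=O(\log d)$. They divide $I_0$ into \emph{chunks}. Each $y_k$ is covered by $O(1)$ local couplings, and the ends of each chunk have depth $O(1)$ in it.

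By \Cref{lem:split}, each chunk has a decomposition in which $O(1)$ couplings leave each interval. A token in such an interval belongs to a coupling that leaves it, since no breakpoint is interior to a chunk. Thus every chunk has $O(1)$ tokens, and every chunk that does not meet a ledger is thin.

If $d<d_0$, we use no ledgers. Then $I_0$ consists of $O(1)$ thin chunks, so it is thin, and we go to Step~6.

\runin{Step 4: ledgers.}
Let $I_1=[y_q,y_{q+1}]$ be a longest chunk in $\mathcal Z$, and let $\ell_j<|I_1|\le\ell_{j+1}$. Since $|I_1|=\Omega(d^{1/4}/\log d)$, we have $j=\Omega(\log d)$.

By \Cref{lem:rows}, any $8\ell_i$ consecutive letters of a tree contain a tree of level $i$. So $I_1$ contains a tree of level $j-1$ on track~1, and the span of its interior contains a tree of level $j-2$ on track~2. These two trees are the ledgers. Let $\mathcal Z'$ be the span of the interior of the second one. It is a zone for the two ledgers, and $|\mathcal Z'|\ge\ell_{j-3}$.

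The couplings of the ledger stacks form two more sparse families. From now on, ``coupling'' refers to all four families. Call a block \emph{active} if it lies inside a ledger, and let $g_\rho(x)$ count the active $\rho$-blocks that cover $x$. Let $Q(x)$ be the contribution of the tokens to the counters up to cut $x$. The vector of counter values at $x$ is then
\[Q(x)+\Lambda g(x),\]
where the linear map $\Lambda$ gives each counter the value $W(g_{\rho^+}-g_{\rho^-})$.

For $0\le k\le m$, define a \emph{target} $z_k\in\bbN^N$ as follows. If a counter has entry $\Delta$ in $Q(y_k)-Q(y_q)$, then $z_k$ has entry $\lfloor\max(0,\pm\Delta)/W\rfloor$ at its index $\rho^\pm$. Since $\Delta=O(\log d)$, $m=O(\log d)$, and $j=\Omega(\log d)$, we can fix $W$ and $d_0$, depending only on $\kappa$, so that
\[\|z_k\|\le j/2\qquad\text{and}\qquad\lceil\log_2(m+1)\rceil\le j/2-3.\]
With $W$ fixed, we have
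\begin{equation}\label{eq:target}
\Lambda z_k=Q(y_k)-Q(y_q)+O(1).
\end{equation}

We now apply \Cref{lem:zoom} in $\mathcal Z'$ at levels $j-4,j-5,\dots,0$. At the first $\lceil\log_2(m+1)\rceil$ levels, we apply it to both halves of each current interval and avoid all blocks. This gives at least $m+1$ intervals with disjoint interiors. At least $j/2$ levels remain. We use them to realize one target in each of $m+1$ of these intervals. Assigning the targets in a suitable order, we obtain cuts
\begin{equation}\label{eq:order}
x_q\le x_{q-1}\le\dots\le x_0\le x_m\le x_{m-1}\le\dots\le x_{q+1}
\end{equation}
in $\mathcal Z'$. Below level $j-3$, the cut $x_k$ is covered by no coupling, and the numbers of active blocks covering it are given exactly by $z_k$.

Levels $j-3$ to $j-1$ contribute $O(1)$ couplings and blocks at any cut. Couplings of level at least $j$ have $O(1)$ endpoints in $I_1$, by (S2). Consequently,
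\begin{equation}\label{eq:xk}
x_k\text{ has depth }O(1)\text{ in }I_1\text{ for the couplings},\qquad g(x_k)=z_k+O(1).
\end{equation}
Each chunk has $O(1)$ tokens, and $Q(y_0)$ and $Q(y_m)$ are $O(1)$ by Step~2. Hence the targets of consecutive cuts in~\eqref{eq:order} differ by $O(1)$. Moreover, $z_q=0$ and $z_{q+1}=O(1)$.

\runin{Step 5: the inner interval is thin.}
Consider an interval between consecutive cuts of~\eqref{eq:order}. By~\eqref{eq:xk} and item~2 of \Cref{cor:box}, applied in $\mathcal Z'$, we can use \Cref{lem:split} with the function $g$. In the resulting decomposition, $O(1)$ couplings leave each interval and $g$ changes by $O(1)$ across it. As $I_1$ has only $O(1)$ tokens, the interval is thin.

The intervals $[y_q,x_q]$ and $[x_{q+1},y_{q+1}]$ are also thin. To see this, apply \Cref{lem:split} to the couplings and the active blocks together. Its assumption holds by item~1 of \Cref{cor:box}, applied in $\mathcal Z$. The ends have depth $O(1)$ because $g(x_q)$ and $g(x_{q+1})$ are $O(1)$.

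Next, the interval between $y_k$ and $x_k$ has an effect of size $O(1)$, for every $k$. For the counters, note that $g(y_k)=0$, and that~\eqref{eq:target} and~\eqref{eq:xk} give
\[Q(x_k)+\Lambda g(x_k)=Q(y_q)+\Lambda z_k+O(1)=Q(y_k)+O(1).\]
For the stacks, outer couplings do not leave this interval. Only $O(1)$ local couplings cover $y_k$, and no ledger coupling does. A local or ledger coupling that covers $x_k$ either counts toward its depth in $I_1$ or covers $y_q$, so there are $O(1)$ of these as well.

We can now assemble $I_0$, using the factorizations
\begin{align*}
[y_{k-1},x_{k-1}]&=[y_{k-1},y_k]\,[y_k,x_k]\,[x_k,x_{k-1}]&&(k=q,\dots,1),\\
[x_{k+1},y_{k+1}]&=[x_{k+1},x_k]\,[x_k,y_k]\,[y_k,y_{k+1}]&&(k=q+1,\dots,m-1),\\
I_0&=[y_0,x_0]\,[x_0,x_m]\,[x_m,y_m].
\end{align*}
Every interval displayed has an effect of size $O(1)$, uniformly in $k$. So does the concatenation of two adjacent factors. By induction, $I_0$ is thin, with a bound that does not depend on $m$.

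\runin{Step 6: the rest of the word.}
Only type $HDVDH$ needs this step. Contract $I_0$ to one letter, and consider the couplings of track~1 that have both endpoints outside $I_0$. For this family, every interval has a cut of depth $0$. By \Cref{lem:split}, the contracted word has a decomposition in which $O(1)$ of these couplings leave each interval. Only $O(1)$ other couplings have an endpoint outside $I_0$, and only $O(1)$ tokens lie there. Since $I_0$ is thin, so is the whole word.

In all cases the four stacks are well nested, the tokens cancel, and the ledgers contribute zero. The effect of the whole word therefore has size zero.
\end{proof}

\subsection{Proof of the Weaving Lemma}

To \emph{trim} a word is to delete a prefix and a suffix of each of its tracks. Let $\mathcal L$ be the set of words that can be trimmed to a word of $\mathcal L_{K,W}$, with $K$ and $W$ as in \Cref{lem:complete}. It is the image of a CFL under a rational transduction, hence a CFL. By \Cref{lem:sound}, both tracks of each of its words contain an error.

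Conversely, let $w\in L\shuffle_{T_\kappa}L'$. Among the words of $L\shuffle_{T_\kappa}L'$ obtained by trimming $w$, take a shortest one. We claim that it is reduced. Suppose that an error is a proper factor of track~1 and lies in a diagonal piece. Trimming track~1 down to this error leaves a schedule in $t^*Dt^*\subseteq T_\kappa$, which contradicts minimality. The same holds for track~2. So $w\in\mathcal L$, by \Cref{lem:complete}.

Thus $L\shuffle_{T_\kappa}L'$ is the intersection of $\mathcal L$ with the regular set of words whose schedule is in $T_\kappa$.\qed

\section{The Classification of Trajectories}\label{sec:class}

\subsection{Hard and crossing paths in DFA}

Let $A$ be a DFA for $T$. Let $n\ge2$ bound its number of states, and put $p=(n!)^2$. By an SCC we mean a strongly connected component that contains a cycle. Its \emph{alphabet} is the set of labels of its internal transitions.

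Following~\cite{BCO}, an accepting path is \emph{hard} if it visits an SCC with alphabet $\{s,t\}$, or four SCCs whose alphabets are alternately $\{s\}$ and $\{t\}$, in either order. Write $\hard(A)$ for the set of labels of hard paths. Put $\Psi(c)=(|c|_s,|c|_t)$. An \emph{antigrid} of $S\subseteq\bbN^2$ is a set $(i+a\bbN)\times(j+b\bbN)$, with $a,b\ge1$, that is disjoint from $S$.

\begin{theorem}[{\cite[Section~6]{BCO}}]\label{thm:bco}
The trajectory $T$ is \cflp-safe if and only if $\hard(A)=\emptyset$. It is \dcflp-hostile if and only if $\Psi(\hard(A))$ has no antigrid.
\end{theorem}

For arbitrary CFLs, hostility is governed by a smaller set of paths.

\begin{definition}
An accepting path is \emph{crossing} if it visits, in this order, SCCs $P_1,\dots,P_4$ that contain simple cycles with alternating labels $z_1,\dots,z_4$. The SCCs need not be distinct. Write $\cross(A)$ for the set of labels of crossing paths.
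\end{definition}

The path need not meet the four cycles. However, we may insert into it $p$ copies of a closed walk in $P_i$ that passes through the $i$-th cycle. These \emph{detours} do not change the image under $\Psi$ modulo $p$. So for each $c\in\cross(A)$, the trajectory contains a family as in the Crossing Lemma with $\Psi(u)\equiv\Psi(c)\pmod p$.

\begin{lemma}\label{lem:noncross}
We have $T\setminus\cross(A)\subseteq T_n$.
\end{lemma}
\begin{proof}
Consider an accepting path that is not crossing. It visits no SCC that has both a one-letter cycle and a transition on the other letter, since such an SCC could serve as all of $P_1,\dots,P_4$. Give each SCC on the path the type $H$, $V$, or $D$, according as its alphabet is $\{s\}$, $\{t\}$, or $\{s,t\}$.

The sequence of types has no subsequence of length four that alternates between $V$ and types other than $V$. So its $V$'s are either consecutive, or form a nonempty prefix and a nonempty suffix. The same holds for its $H$'s, and the second possibility cannot occur for both. The sequence therefore belongs to one of
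\[H^*D^*V^*D^*H^*,\qquad V^*D^*H^*D^*V^*,\qquad D^*H^*D^*V^*D^*,\qquad D^*V^*D^*H^*D^*.\]
Cut the path into five parts accordingly. In a part of type $H$, every $t$-transition lies outside all cycles, so there are fewer than $n$ of them. Parts of type $V$ are symmetric. A part of type $D$ contains no one-letter cycle, and hence reads neither $s^n$ nor $t^n$.
\end{proof}

\subsection{\texorpdfstring{Characterization of \cflp-hostility}{Characterization of CFL'-hostility}}

\begin{theorem}\label{thm:main}
Let $T$ be a regular trajectory recognized by a DFA $A$.
\begin{enumerate}
\item $T$ is \cflp-hostile if and only if $\Psi(\cross(A))$ has no antigrid. This holds if and only if $\Psi(\cross(A))$ meets every residue class of $\bbN^2$ modulo $p$.
\item $T$ is \cflp-mixed if and only if $\Psi(\cross(A))$ has an antigrid and $\hard(A)\ne\emptyset$.
\item $T$ is \cflp-safe if and only if $\hard(A)=\emptyset$.
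\end{enumerate}
\end{theorem}
\begin{proof}
Item~3 is part of \Cref{thm:bco}, and item~2 follows from the other two. We prove item~1 by a cycle of implications.

Suppose that $\Psi(\cross(A))$ has an antigrid $(i+a\bbN)\times(j+b\bbN)$. Take $L$ and $L'$ from the Weaving Lemma with $\kappa=n$. Let $L_1$ consist of the words of $L$ with lengths in $i+a\bbN$, and $L_2$ of the words of $L'$ with lengths in $j+b\bbN$. Both are nonregular CFLs. No schedule in $\cross(A)$ fits their lengths. By \Cref{lem:noncross}, $L_1\shuffle_TL_2$ is then the intersection of $L\shuffle_{T_n}L'$ with a regular language. So it is a CFL, and $T$ is not hostile.

If there is no antigrid, then every residue class modulo $p$ is met, since such a class would otherwise be an antigrid.

Finally, suppose that every class is met, and let $L_1,L_2$ be nonregular. Each $L_i$ has a nonregular restriction $L_i^\circ$ to one residue of lengths modulo $p$. Choose $c\in\cross(A)$ with these two residues. After adding detours, the Crossing Lemma shows that $L_1^\circ\shuffle_TL_2^\circ$ is not a CFL. It is the intersection of $L_1\shuffle_TL_2$ with a regular language, so $L_1\shuffle_TL_2$ is not a CFL either.
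\end{proof}

\begin{example}
The trajectories $(st+stt)^*$, $(st)^*t^*(st)^*$, and $(st)^*s^*(st)^*t^*(st)^*$ are \dcflp-hostile by \Cref{thm:bco}. They are nevertheless \cflp-mixed, since they are contained in $T_3$. By contrast, $s^*t^*(st)^*t^*$ is \cflp-hostile, although it contains neither of the two hostile trajectories exhibited in~\cite{BCO}.
\end{example}

Emptiness of $\hard(A)$ is a reachability question. The next result therefore makes the whole classification effective.

\begin{proposition}
Deciding whether the trajectory of a given DFA is \cflp-hostile is coNP-complete.
\end{proposition}
\begin{proof}
A residue pair $(i,j)$ modulo $p$ has $O(n\log n)$ bits. For membership in coNP, it is enough to test in polynomial time whether $\Psi(\cross(A))$ meets its class.

Enumerate the quadruples of SCCs and the four kinds of alternation. For each choice that admits suitable simple cycles, fix such cycles. Among their labels, take $z\in e^+$ and $z'\notin e^+$. The lattice generated by $\Psi(z)$ and $\Psi(z')$ has index $q=|z|\,(|z'|-|z'|_e)$, so it contains $q\bbZ^2$. Note that $q\le n^2$ and that $q$ divides $p$. By adding detours and copies of these two cycles, an accepting path through the quadruple with image $(i,j)$ modulo $q$ can be turned into one with image $(i,j)$ modulo $p$. The converse is immediate. The existence of the former path is a reachability question in a graph with $O(nq^2)$ vertices.

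For hardness, take a 3-CNF formula with $m$ clauses, and associate the $r$-th prime with the $r$-th variable. An integer encodes the assignment in which a variable is true when its prime divides that integer. Let $F_k$ be the set of integers that falsify clause $k$. It is periodic, with a period of polynomial size. So
\[T=\bigcup_{k=1}^m t^ks\,\{c\in\{s,t\}^*\mid|c|_s\in F_k\}\]
has a DFA of polynomial size in which all accepting paths are crossing. The set $\Psi(T)$ has no antigrid exactly when $\bigcup_kF_k=\bbN$, that is, when the formula is unsatisfiable.
\end{proof}

\section{Conclusion and Perspectives}

Regular trajectories are now classified for arbitrary CFLs. The classification has the same form as in the deterministic case, with crossing paths in place of hard paths. Four alternating loops are the only obstruction that applies to all nonregular CFLs. In particular, the literal shuffle is mixed.

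The language of the Weaving Lemma depends on $\kappa$, and its alphabet is very large. We do not know whether a single pair of nonregular CFLs has a context-free shuffle along every $T_\kappa$. The construction also relies heavily on the freedom to choose among several errors, and it would be interesting to know whether B\'erard's question has a positive answer for unambiguous CFLs. Context-free trajectories and synchronized shuffles, both suggested in~\cite{BCO}, are not addressed here.

\appendix

\section{\texorpdfstring{Proofs of \Cref{sec:errors}}{Proofs of Section 5}}\label{app:errors}

Reversing a word and exchanging $\op a$ with $\cl{\mu-a}$ preserves both trees and errors. We use this symmetry freely.

\begin{proof}[Proof of \Cref{lem:rows}]
A tree of level $j+1$ is $\op a\,R_{j+1}G_j\bar R_{j+1}\,\cl a$. In a tree of higher level, the interior consists of $R_{j+1}$, then a sequence of trees of level greater than $j$ that begins with $B^0_{j+1}$, and then $\bar R_{j+1}$. So in every tree of level greater than $j$, the part before the first row $G_j$ is
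\[\op a\,R_{j+1}\qquad\text{or}\qquad\op a\,R_{j+1}\,\op0\,R_{j+1}.\]
Since $|R_{j+1}|\le\frac32\ell_j-1$, this part has at most $3\ell_j$ letters. At most six of them have level at least $j$. The part after the last row is symmetric. By induction on the level, each separator between two rows is the final part of one subtree followed by the initial part of its next sibling. This gives the bounds on separators.

Finally, $2|G_j|=2(\mu-1)\ell_j>\ell_{j+1}$. A factor of length at most $\ell_{j+1}$ thus contains at most one complete row, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of \Cref{lem:clean}]
We match brackets in the usual way, ignoring labels. The absence of errors (E1) has the following consequences, whenever the letters mentioned exist.
\begin{description}
\item[(a)] In a factor $\cl a\op b$, the pair $(a,b)$ is a step. If its gain is $1$, the next letter is $\op0$. If its gain is $-1$, the previous letter is $\cl\mu$.
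\item[(b)] Of two adjacent opening brackets, the second is $\op0$ and is followed by $\cl0$. Of two adjacent closing brackets, the first is $\cl\mu$ and is preceded by $\op\mu$.
\end{description}
We also use the following property of trees.
\begin{description}
\item[(c)] The tree $B_{n'}^b$ begins with $\op b\,R_n$ if and only if $n\le n'$. In that case, the next letter is $\op0$ if and only if $n<n'$. The symmetric statement holds for $\bar R_m\,\cl a$.
\end{description}

\runin{Item 1.}
A tree contains no error (E1), by definition. It contains no error (E2), since matching brackets have equal labels. Suppose that $x\,\bar R_m\,\cl a\op b\,R_n\,y$ occurs in a tree, with $n=m+\gamma(a,b)$. The two middle brackets belong to consecutive siblings $B_{m'}^aB_{n'}^b$, with $n'=m'+\gamma(a,b)$. By~(c), $x=\cl\mu$ if and only if $m<m'$, and $y=\op0$ if and only if $n<n'$. These conditions are equivalent, so the factor is not an error (E3).

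\runin{Item 2.}
Let $B_{m'}^aB_{n'}^b$ be clean. By~(a), $(a,b)$ is a step, and its gain $\gamma$ satisfies $m'+\gamma\ge0$ and $n'-\gamma\ge0$. Put $m=\min(m',n'-\gamma)$ and $n=m+\gamma$. Then $0\le m\le m'$ and $0\le n\le n'$. If $n'\ne m'+\gamma$, exactly one of the two upper bounds is strict, and~(c) exhibits an error (E3).

\runin{Item 3.}
We first show by induction that two matching brackets in a clean word delimit a tree. Their interior is a sequence of trees, which obeys the sibling rule by item~2. If it is nonempty, then by~(b) it begins with $B_0^0$ and ends with $B_0^\mu$. Its labels thus read $0^i\,1\,2\cdots(\mu-1)\,\mu^{i'}$. Its levels rise from $0$ to $i-1$, stay there along the middle labels, and fall back to $0$. So $i'=i$ and the interior is $U_i$. The two outer labels agree, as there is no error (E2).

Now let $\op a\,v\,\cl b$ be as in the statement. If $\op a$ were matched in $v$, then $v$ would have a prefix $U_n\,\cl a$. This is impossible, because $U_n$ is $S$-balanced and $a\in S$. Symmetrically, $\cl b$ is not matched in $v$. Since $\op a$ is still open when $\cl b$ is read, $\cl b$ has a match, which must be $\op a$. So the word is a tree.

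\runin{Item 4.}
The unmatched brackets divide the word into sequences of trees that obey the sibling rule and have levels at most $n$. Each such sequence has length at most $2|R_{n+1}|+|G_n|<\ell_{n+1}$. By symmetry, it suffices to show that there are at most $n+4$ unmatched closing brackets.

Let these be $\cl{a_1},\dots,\cl{a_r}$, and let $v_i$ be the sequence of trees between the $i$-th and the next. Suppose $2\le i<r$. By~(b), $v_i$ is nonempty and ends with $B_0^\mu$. Let its first tree be $B_{f_i}^{b_i}$, and put $\delta_i=f_i-\gamma(a_i,b_i)$. By~(a), $0\le\delta_i\le n+1$.

We claim that $\cl{a_i}\,v_i$ ends with $\cl\mu\,\bar R_m$ for every $m\le\delta_i$. If $a_i=\mu$, then $v_i=\bar R_{\delta_i}$, and the claim is clear. Otherwise, the first tree of label $\mu$ in $v_i$ has some level $k\ge f_i\ge\delta_i$. Then $v_i$ ends with $\bar R_{k+1}$, and the claim follows again.

Suppose that $i+1<r$ and $\delta_{i+1}\le\delta_i$. By the claim and~(c), the word contains
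\[\cl\mu\,\bar R_{\delta_{i+1}}\,\cl{a_{i+1}}\,\op{b_{i+1}}\,R_{f_{i+1}}\,y\]
with $y\ne\op0$, which is an error (E3). Therefore $\delta_2<\dots<\delta_{r-1}$, and $r\le n+4$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:pda}]
The PDA $M$ guesses a factor and performs one of three tests on it. It does not use the stack outside this factor.
\begin{itemize}
\item It recognizes an error (E1) with its finite control.
\item It recognizes a word $\op a\,v\,\cl b$ in which $a\ne b$ and $v$ is $\{a,b\}$-balanced. To do so, it pushes and pops $Y$ on the brackets of $v$ with labels $a$ and $b$.
\item It recognizes a word $x\,v_1\cdots v_m\,\cl a\op b\,v'_1\cdots v'_n\,y$, where $a,b,m,n,x,y$ are as in (E3). Each $v_k$ has the form $\op\mu\,v\,\cl\mu$ with $v$ being $\{\mu\}$-balanced, and each $v'_k$ has the form $\op0\,v\,\cl0$ with $v$ being $\{0\}$-balanced.
\end{itemize}
In the third test, each $v_k$ or $v'_k$ is checked by pushing $Z$ on its first letter, counting the inner brackets of the same label with $Y$, and popping $Z$ on its last letter. In addition, the first letter of each $v_k$ pushes $X$ before $Z$, and the last letter of each $v'_k$ pops $X$ after $Z$. To enforce $n=m+\gamma(a,b)$, we make two exceptions. If the gain is $-1$, then $v_1$ must exist and pushes no $X$. If the gain is $1$, then $v'_n$ must exist and pops no $X$. The transitions and stack contents have the stated form.

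Every error passes one of the tests. Conversely, a clean word passes none. This is clear for the first test, and it follows from item~3 of \Cref{lem:clean} for the second. In the third test, item~3 shows that all the $v_k$ and $v'_k$ are trees. By~(b) in the preceding proof and the sibling rule, $v_1\cdots v_m=\bar R_m$ and $v'_1\cdots v'_n=R_n$. The factor would then be an error (E3). Hence $M$ recognizes $L$.

Given a word of $L$, run the appropriate test on an actual error. Each coupling on $Y$ or $Z$ joins the two brackets of a subtree, and we give it the level of that subtree. Each coupling on $X$ joins the first letter of some $B_j^\mu$ in $\bar R_m$ to the last letter of $B_j^0$ in $R_n$, and we give it level $j$. It extends over $2+2|R_{j+1}|\le3\ell_j$ letters. This proves (S1).

For (S2), \Cref{lem:rows} shows that $\ell_{j+1}$ consecutive letters of a tree include at most $24+6|S|$ brackets of level at least $j$ with labels in a set $S$. For an error (E2), this bounds the number of endpoints by $36$. For an error (E3), apply it to $\bar R_m$ and to $R_n$, with one label each. Every bracket carries at most two endpoints, so the bound is $2\cdot2\cdot30=120$.
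\end{proof}

\end{document}
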